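\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Fixed points of free smoothing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
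We study the equation $X \stackrel{d}{=} B+\sum_{i=1}^N \Phi_i(X_i)$ in free probability. Here the $X_i$ are free copies of a self-adjoint operator $X$, and each $\Phi_i$ is a finite sum of two-sided multiplications by square integrable operators. These coefficients and $B$ are free from the $X_i$, but their joint distribution is arbitrary. We attach real weights $t_1,\ldots,t_M$ to the equation; free perpetuities have $M=1$. For $M\ge 2$ we prove that the homogeneous equation has a non-constant solution if and only if $\sum_j t_j^2\le 1$. Under a logarithmic moment condition on the coefficients, which cannot be dropped, we decide for every $B$ whether a solution exists, and we determine all solutions without any assumption on $X$. The main tool is a mean value theorem for logarithmic potentials, which reduces the problem to a linear equation for L\'evy triplets.
\end{abstract}

\section{Introduction}

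Let $(\mathcal M,\tau)$ be a von Neumann algebra with a faithful normal tracial state and let $\A$ be a von Neumann subalgebra. Fix a self-adjoint operator $B$ affiliated with $\A$ and maps
\[
\Phi_i(x)=\sum_k \big(A_{ik}\,x\,\tilde A_{ik}^*+\tilde A_{ik}\,x\,A_{ik}^*\big),\qquad i=1,\ldots,N,
\]
where the sums are finite and the coefficients belong to $L^2(\A)$. We look for all solutions of
\begin{equation}\label{eq:FP}
X\stackrel{d}{=}B+\sum_{i=1}^N\Phi_i(X_i).
\end{equation}
Here $X,X_1,\ldots,X_N$ are self-adjoint, possibly unbounded operators with a common spectral distribution $\mu$, the family $X_1,\ldots,X_N,\A$ is freely independent, and $\stackrel{d}{=}$ is equality of spectral distributions. The right-hand side is the general self-adjoint expression of degree one in the $X_i$. Its distribution is denoted by $\cS\mu$. We call $\cS$ a \emph{free smoothing transform} and write $\F$ for the set of its fixed points among all laws, that is, all probability measures on $\R$.

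Three examples indicate the range of \eqref{eq:FP}.

\begin{example}[Cascades]\label{ex:cascade}
The free counterpart of the classical smoothing equation is
\begin{equation}\label{eq:cascade}
X\stackrel{d}{=}B+\sum_{i=1}^N A_iX_iA_i^*,\qquad N\ge2,\quad A_i\neq0.
\end{equation}
For $B=0$ and $\sum_i\tau(A_i^*A_i)=1$, the law $\cS^n\delta_1$ is that of the total mass of a Mandelbrot cascade of depth $n$ with operator weights. The choice $A_1=A^{1/2}$, $A_2=(1-A)^{1/2}$ with $0\le A\le1$ gives an equation of Quicksort type.
\end{example}

\begin{example}[Iterated commutators]\label{ex:comm}
Let $A$ be self-adjoint. If one repeatedly takes commutators with free copies of $A$, then every limit in distribution solves
\begin{equation}\label{eq:comm}
X\stackrel{d}{=}\ii\,(AX-XA).
\end{equation}
Nica and Speicher \cite[Section 1.7]{NS} found such a limit for symmetric $A$ of variance $1/2$ and computed the $S$-transform of its square.
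\end{example}

\begin{example}[Lyapunov recursions]\label{ex:lyap}
Consider the recursion $X_n=A_nX_{n-1}+X_{n-1}A_n+B_n$, driven by free copies of a self-adjoint pair $(A,B)$. Its stationary laws are the solutions of
\begin{equation}\label{eq:lyap}
X\stackrel{d}{=}AX+XA+B.
\end{equation}
\end{example}

For classically independent variables, the problem of finding all fixed points goes back to Durrett and Liggett \cite{DL}; fixed points with finite mean had been studied by Kahane and Peyri\`ere \cite{KP}. It has been solved under weak conditions in \cite{Liu,BK,ABM} for the homogeneous equation, in \cite{AM1} for the inhomogeneous one, in \cite{AM2} for two-sided solutions, and in \cite{MM} for similarity matrices as weights.

Much less is known in free probability. With scalar coefficients, the Voiculescu transform linearises \eqref{eq:FP}. This leads to the free stable laws \cite{BV,BP} and to a P\'olya-type characterisation of the semicircle law, see Chistyakov and G\"otze \cite{CG}. With operator coefficients, the closest work besides \cite{NS} is that of Belinschi, Ko{\l}odziejek and Szpojankowski \cite{BKS} on existence, uniqueness and tails for the free perpetuity $X\stackrel{d}{=}AXA^*+B$. We know of no existence criterion and no description of $\F$ for operator coefficients and more than one term. The difficulty is that the summands in \eqref{eq:FP} are free only with amalgamation over $\A$, so that neither the $R$-transform nor the $S$-transform yields a closed equation for $\mu$.

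In Section \ref{sec:weights} we bring \eqref{eq:FP} into a normal form with real weights $t_1,\ldots,t_M$. Section \ref{sec:mvt} contains the main tool, a mean value theorem which compares $\cS$ with a linear operator built from these weights. Necessary conditions for existence and a bound on the tails of all fixed points follow in Section \ref{sec:nec}. The linear equation is solved in Section \ref{sec:linear}, and Section \ref{sec:corr} shows that its solutions correspond bijectively to fixed points (Theorem \ref{thm:bijection}). The main results are drawn from this in Section \ref{sec:description}. Theorem \ref{thm:description} gives an existence criterion for arbitrary $B$ and lists all fixed points, and Theorem \ref{thm:hom} settles existence for $B=0$ with no further moment condition. The examples are taken up again in Section \ref{sec:appl}, and Section \ref{sec:remarks} records what remains open.

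\section{The weights of the equation}\label{sec:weights}

The formula $K_i\xi=\sum_k\big(\tau(\tilde A_{ik}^*\xi)A_{ik}+\tau(A_{ik}^*\xi)\tilde A_{ik}\big)$ defines a self-adjoint operator of finite rank on $L^2(\A)$. List the non-zero eigenvalues of $K_1,\ldots,K_N$, with multiplicities, as $t_1,\ldots,t_M$. These are the \emph{weights}. Let $i(j)$ be the index of the operator to which $t_j$ belongs, and choose eigenvectors $U_j$ such that
\begin{equation}\label{eq:ON}
\tau(U_j^*U_k)=\delta_{jk}\qquad\text{whenever } i(j)=i(k).
\end{equation}
The finite rank operators form the algebraic tensor product of $L^2(\A)$ with its conjugate, and $Ax\tilde A^*$ is sesquilinear in $(A,\tilde A)$. Hence the spectral decompositions of the $K_i$ turn \eqref{eq:FP} into
\begin{equation}\label{eq:normal}
X\stackrel{d}{=}Y:=B+\sum_{j=1}^M t_j\,U_jX_{i(j)}U_j^*.
\end{equation}
For $M=1$ this is, up to a sign, the equation of \cite{BKS}. We assume throughout that
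\begin{equation}\tag{A1}\label{A1}
M\ge2.
\end{equation}
This allows $N=1$, as in Examples \ref{ex:comm} and \ref{ex:lyap}. Put
\[
m(\beta):=\sum_j|t_j|^\beta,\qquad a:=\sum_jt_jU_jU_j^*,\qquad B_c:=B+c(a-1)\quad(c\in\R).
\]
Then $X$ solves \eqref{eq:FP} if and only if $X-c$ solves the equation with $B_c$ in place of $B$. In particular, $\delta_c\in\F$ if and only if $B_c=0$.

We use the following facts on affiliated operators, see \cite{FK,BV}. They form a $*$-algebra whose operations are continuous for convergence in measure. For self-adjoint operators, convergence in measure implies weak convergence of the laws. The tail function $d_Z(y):=\tau(\1_{(y,\infty)}(|Z|))$ satisfies $d_{Z^*}=d_Z$, $d_{UZU^*}(0)\le d_Z(0)$ and
\begin{equation}\label{eq:FK}
\max\big(d_{Z+Z'}(y+y'),\,d_{ZZ'}(yy')\big)\le d_Z(y)+d_{Z'}(y').
\end{equation}
The $X_i$ can be realised by applying the quantile function of $\mu$ to free uniform variables. It follows that $\cS\mu$ is weakly continuous as a function of $\mu$ (weak topology) and of $B,U_1,\ldots,U_M$ (convergence in measure) jointly.

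Let $\V$ be the set of finite words $v=v_1\ldots v_n$ over $\{1,\ldots,M\}$, including the empty word. Put $|v|:=n$, $t_v:=t_{v_1}\cdots t_{v_n}$, $\rho:=\max_j|t_j|$ and $\rho_0:=\min_j|t_j|$. Suppose that $\rho<1$, and let $\alpha>0$ be the solution of $m(\alpha)=1$. For $0<s<1$ let $\V_s$ consist of the words with $|t_v|\le s$ all of whose proper prefixes $w$ satisfy $|t_w|>s$. Every infinite word has exactly one prefix in $\V_s$, and $|t_v|>\rho_0s$ on $\V_s$. Therefore
\begin{equation}\label{eq:line}
\sum_{v\in\V_s}m(\beta)^{-|v|}|t_v|^\beta=1\quad(\beta>0),\qquad s^{-\alpha}\le\#\V_s\le(\rho_0s)^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\rho<1$. Let $f\ge0$ and $0\le\eta<1$ be non-decreasing functions on $(0,r_0]$ with $f(r)\ge(1-\eta(r))\sum_jf(|t_j|r)$.
\begin{itemize}
\item[(a)] If $\beta>0$ and $(1-\eta(r_0))m(\beta)\ge1$, then $f(r)\le f(r_0)\big(r/(\rho_0r_0)\big)^\beta$ on $(0,r_0]$.
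\item[(b)] If $\int_0^{r_0}\eta(r)\,dr/r<\infty$, then $f(r)=O(r^\alpha)$ as $r\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating the inequality up to $\V_s$ gives
\[
f(r_0)\ge f(\rho_0sr_0)\sum_{v\in\V_s}\ \prod_{0\le k<|v|}\big(1-\eta(\rho^kr_0)\big).
\]
In case (a) the product is at least $m(\beta)^{-|v|}$, so the sum is at least $s^{-\beta}$ by \eqref{eq:line}. This proves the claim for $r<\rho_0r_0$, and it is trivial for larger $r$. In case (b) the products are bounded away from zero and there are at least $s^{-\alpha}$ of them.
\end{proof}

\section{A mean value theorem}\label{sec:mvt}

For a law $\mu$, $r>0$ and $u\in\C\setminus\R$ define
\begin{gather*}
\theta_\mu(r):=\int\min(1,r|x|)\,\mu(dx),\qquad \psi_\mu(u):=\int\frac{ux}{1-ux}\,\mu(dx),\\
V_\mu(r):=\Re\frac1{1+\psi_\mu(\pm\ii r)}-1.
\end{gather*}
If $\mu$ has a logarithmic moment, equivalently if $\int_0^1\theta_\mu(r)\,dr/r<\infty$, define also
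\[
L_\mu(u):=\int\log(1-ux)\,\mu(dx)=-\int_0^1\psi_\mu(su)\,\frac{ds}s ,
\]
with the principal branch of the logarithm. By analyticity and Stieltjes inversion, the values of $L_\mu$ on a segment determine $\mu$. A subscript $B$ refers to the law of $B$.

The function $V_\mu$ measures the spread of $\mu$. Indeed, $h(x)=(1-\ii rx)^{-1}$ has mean $\bar h=1+\psi_\mu(\ii r)$ under $\mu$ and satisfies $\Re h=|h|^2\le1$. Hence
\begin{equation}\label{eq:var}
V_\mu(r)\ge|\bar h|^2V_\mu(r)=\Re\bar h-|\bar h|^2
=\frac12\iint\frac{r^2(x-y)^2\,\mu(dx)\mu(dy)}{(1+r^2x^2)(1+r^2y^2)} .
\end{equation}
Thus $V_\mu(r)=0$ only for Dirac measures. The integrand is at least $1/10$ when $r|x|>1$ and $r|y|\le1/2$, so
\begin{equation}\label{eq:tail}
\mu(|x|>1/r)\le20\,V_\mu(r)\qquad\text{if }\mu\big(|x|\le1/(2r)\big)\ge1/2 .
\end{equation}
The Nevanlinna representation of the reciprocal Cauchy transform shows that $V_\mu(r)$ is the integral of $r^2(1+x^2)/(1+r^2x^2)$ against a finite measure. Consequently
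\begin{equation}\label{eq:Vmono}
V_\mu(tr)\ge\min(1,t^2)\,V_\mu(r)\qquad(t,r>0).
\end{equation}

We work in the double cone $\cC:=\{u:|\Re u|<|\Im u|\}$, on which $|1-u|\ge\max(1,|u|)/\sqrt2$. Write $D(w,\eta):=\{w':|w'-w|\le\eta|w|\}$. The integrability of the coefficients is measured by
\[
\omega(\delta):=\delta^{1/2}+\sum_{j,k}\inf\big\{\|U_kU_j^*-b\|_1:\ b\in\A,\ \|b\|\le\delta^{-1/2}\big\}.
\]
This function is increasing and tends to $0$ as $\delta\downarrow0$.

\begin{proposition}\label{prop:mvt}
There is a constant $C_0\ge1$, depending only on the weights, with the following property. Let $\mu,\mu'$ be laws and let $r,\delta>0$ satisfy
\[
\theta_B(r)+\theta_\mu(r)+\theta_{\mu'}(r)\le\delta,\qquad \eta:=C_0\,\omega(\delta)<1/100 .
\]
\begin{itemize}
\item[(a)] We have $V_{\cS\mu}(r)\ge(1-\eta)\sum_jV_\mu(|t_j|r)$.
\item[(b)] If $B,\mu,\mu'$ have logarithmic moments, then so do $\cS\mu$ and $\cS\mu'$, and for $u\in\cC$ with $|u|=r$,
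\begin{equation}\label{eq:mvt}
L_{\cS\mu}(u)-L_{\cS\mu'}(u)\in\sum_{j=1}^M\conv\,(L_\mu-L_{\mu'})\big(D(t_ju,\eta)\big).
\end{equation}
The right-hand side is the Minkowski sum of the convex hulls of the images of the discs.
\end{itemize}
\end{proposition}

The fixed-point system in the proof is a form of operator-valued subordination, see \cite{BMS} and, for $M=1$, \cite{BKS}. Derivatives with respect to the measure have been expressed through subordination functions for $\boxplus$ in \cite{BS} and for $\boxtimes$ in \cite{So}. A variational formula for the logarithmic potential of a free additive convolution appears in \cite{CBG}.

\begin{proof}
All implicit constants depend only on the weights. By taking $C_0$ large we may assume that $\omega:=\omega(\delta)$ is as small as we need; note that then $\delta\le\omega$. In Steps 1--4 the operators $B,U_j$ are bounded and $\mu,\mu'$ have compact support.

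Let $\mathcal D$ be the algebra of complex $M\times M$ matrices $P$ with $P_{jk}=0$ for $i(j)\ne i(k)$, and let $T:=\operatorname{diag}(t_1,\ldots,t_M)$. For $P\in\mathcal D$ write $UPU^*:=\sum_{j,k}P_{jk}U_jU_k^*$. For $b\in\A$ define $\Gamma(b)\in\mathcal D$ by $\Gamma(b)_{jk}:=\tau(U_j^*bU_k)$ when $i(j)=i(k)$. Both maps preserve positivity, $\Gamma(1)=1$ by \eqref{eq:ON}, and
\begin{equation}\label{eq:dual}
\tau(b\,UPU^*)=\Tr(P\,\Gamma(b)).
\end{equation}
The definition of $\omega$ gives
\begin{equation}\label{eq:Gamma}
\|b\|\le3,\quad\|b\|_1=O(\delta)\qquad\Longrightarrow\qquad\|\Gamma(b)\|=O(\omega).
\end{equation}

\medskip\noindent
\textsc{Step 1}. \emph{A fixed point in $\mathcal D$.}
Let $u\in\cC$ and $|u|\le r$. By conjugation it suffices to treat the case where $z:=1/u$ has $\Im z>0$. For $Q\in\mathcal D$ with $\|Q-1\|<1/10$ we have $\|(Q-uxT)^{-1}\|\le2$ for all real $x$. By the resolvent identity,
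\[
g(Q):=\int(Q-uxT)^{-1}\mu(dx)=Q^{-1}+O(\delta),\qquad p(Q):=Q-g(Q)^{-1}=O(\delta).
\]
The matrix $J:=\Im(zQ)$ is positive. Put $R_x:=(zQ-xT)^{-1}$ and $\bar R:=\int R_x\,\mu(dx)$. Then $zp(Q)=zQ-\bar R^{-1}$ and $-\Im R_x=R_x^*JR_x$, whence
\begin{equation}\label{eq:sign}
-\Im\big(zp(Q)\big)=(\bar R^{-1})^*\Big(\int(R_x-\bar R)^*J(R_x-\bar R)\,\mu(dx)\Big)\bar R^{-1}\ge0 .
\end{equation}
So $z-B-U(zp(Q))U^*$ has imaginary part at least $\Im z$, and
\[
G:=\big(1-uB-Up(Q)U^*\big)^{-1}
\]
exists with $\|G\|\le\sqrt2$. With $G_0:=(1-uB)^{-1}$ we have $\|G_0-1\|_1\le\sqrt2\,\theta_B(r)$ and $G-G_0=G\,Up(Q)U^*G_0$. As $\|U_jU_k^*\|_1\le1$, we obtain
\begin{equation}\label{eq:G1}
\|G-1\|_1=O(\delta).
\end{equation}
By \eqref{eq:Gamma}, the holomorphic map $H(Q):=p(Q)+\Gamma(G)^{-1}$ satisfies $\|H(Q)-1\|=O(\omega)$, which we may assume to be at most $1/100$. Cauchy's estimate shows that $H$ is a contraction of $\{\|Q-1\|\le1/20\}$ with constant $1/5$. From now on $Q$ denotes its fixed point. Being a uniform limit of iterates, $Q$ is continuous in $u$ and holomorphic for $|u|<r$. With $P:=p(Q)$ we have
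\begin{equation}\label{eq:system}
Q=1+O(\omega),\qquad W:=\Gamma(G)=g(Q)=(Q-P)^{-1}.
\end{equation}
Since the data are bounded, $H$ tends to $1$ uniformly as $u\to0$ in $\C$. Thus $Q$, $P$ and $G$ are also defined and holomorphic on a full disc about $u=0$.

\medskip\noindent
\textsc{Step 2}. \emph{Identification.} We claim that
\begin{equation}\label{eq:ident}
\tau(G)=1+\psi_{\cS\mu}(u).
\end{equation}
By analytic continuation it is enough to consider small $u$. Let $E$ be the trace preserving conditional expectation onto $\A$. We use two standard facts, see \cite{NSS} and \cite[Chapter 9]{MS}. First, since the $X_i$ are free from $\A$, their $\A$-valued free cumulants are
\[
\kappa^{\A}_n(X_{i_1}b_1,\ldots,X_{i_{n-1}}b_{n-1},X_{i_n})=\kappa_n(X_{i_1},\ldots,X_{i_n})\,\tau(b_1)\cdots\tau(b_{n-1}).
\]
Second, for large $|z|$ the element $b=E(z-Y)^{-1}$ satisfies $b=(z-R_Y(b))^{-1}$, where $R_Y(b)=\sum_n\kappa_n^\A(Yb,\ldots,Yb,Y)$. Mixed scalar cumulants of the $X_i$ vanish. Hence, with $R(w)=\sum_n\kappa_n(\mu)w^{n-1}$,
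\[
R_Y(b)=B+U\,R(T\Gamma(b))\,T\,U^* .
\]
Put $\hat G:=E(1-uY)^{-1}$, $\hat W:=\Gamma(\hat G)$, $w:=uT\hat W$, $\hat P:=uR(w)T$ and $\hat Q:=\hat P+\hat W^{-1}$. Then $\hat G=(1-uB-U\hat PU^*)^{-1}$ and
\[
\hat Q-uxT=\big(1+(R(w)-x)w\big)\hat W^{-1}.
\]
The identity $\int(1+(R(w)-x)w)^{-1}\mu(dx)=1$, which defines $R$, holds for small matrices $w$ by power series expansion. So $g(\hat Q)=\hat W$, $p(\hat Q)=\hat P$ and $H(\hat Q)=\hat Q$. Since $\hat Q\to1$ as $u\to0$, we get $\hat Q=Q$ and $\hat G=G$ for small $u$. This proves \eqref{eq:ident}.

\medskip\noindent
\textsc{Step 3}. \emph{Proof of} (a).
Take $u=-\ii r$. Then \eqref{eq:sign} says that $-\Re p\ge0$ on the whole ball of radius $1/10$ about $1$. We have $\Re G=G^*(1-U(\Re P)U^*)G$ and $\tau(G^*G)\ge|\tau(G)|^2$. Using \eqref{eq:var}, \eqref{eq:ident}, \eqref{eq:dual}, and then \eqref{eq:Gamma} for $b=GG^*-1$, we find
\begin{align*}
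V_{\cS\mu}(r)\ge\Re\tau(G)-|\tau(G)|^2&\ge\Tr\big((-\Re P)\,\Gamma(GG^*)\big)\\
&\ge(1-O(\omega))\Tr(-\Re p(Q)).
\end{align*}
The function $\Tr(-\Re p)$ is non-negative and harmonic on the intersection of the ball with the complex line through $1$ and $Q$. Harnack's inequality yields
\[
\Tr(-\Re p(Q))\ge(1-20\|Q-1\|)\Tr(-\Re p(1))=(1-20\|Q-1\|)\sum_jV_\mu(|t_j|r).
\]
Together with \eqref{eq:system} this gives (a) if $C_0$ is large enough.

\medskip\noindent
\textsc{Step 4}. \emph{Proof of} (b).
Apply Steps 1 and 2 to $\mu_s:=s\mu+(1-s)\mu'$, $0\le s\le1$, and denote the resulting matrices by $P_s,Q_s$. They are jointly continuous in $(u,s)$. For $u$ in a small disc about $0$, which can be chosen independently of $s$, they are smooth in $(u,s)$ by the implicit function theorem. For small $u$, $P$ and $Q-1$ set
\begin{multline*}
\mathcal F(u,s,P,Q):=\tau\big(\log(1-uB-UPU^*)\big)\\
+\int\Tr\log(Q-uxT)\,\mu_s(dx)-\Tr\log(Q-P).
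\end{multline*}
By \eqref{eq:dual}, the gradients of $\mathcal F$ in $P$ and $Q$ with respect to the trace pairing are $(Q-P)^{-1}-\Gamma(G)$ and $g(Q)-(Q-P)^{-1}$. Both vanish at $(P_s,Q_s)$ by \eqref{eq:system}. Hence the total derivatives of $\mathcal F(u,s,P_s,Q_s)$ in $u$ and $s$ equal the partial ones. At $(P_s,Q_s)$ we have $WQ-1=WP$, and so
\begin{align*}
u\,\partial_u\mathcal F&=-\tau(uBG)-\Tr(WQ-1)=-\tau\big((uB+UPU^*)G\big)\\
&=1-\tau(G)=-\psi_{\cS\mu_s}(u).
\end{align*}
Since $\mathcal F(u,s,P_s,Q_s)$ vanishes at $u=0$, it equals $L_{\cS\mu_s}(u)$. Now differentiate in $s$. We have $Q-uxT=(1-xuTQ^{-1})Q$, and $\mu-\mu'$ has total mass zero. Therefore
\begin{equation}\label{eq:exact}
L_{\cS\mu}(u)-L_{\cS\mu'}(u)=\int_0^1\Tr\,(L_\mu-L_{\mu'})\big(uTQ_s(u)^{-1}\big)\,ds
\end{equation}
for small $u$, in the sense of holomorphic functional calculus.

For $u$ as in Step 1 we have $TQ_s^{-1}=T+O(\omega)$. By Gershgorin's theorem, if $C_0$ is large, the eigenvalues of $uTQ_s^{-1}$ can be numbered so that the $j$th lies in $D(t_ju,\eta)$. These discs do not meet $\R$. So both sides of \eqref{eq:exact} are holomorphic, and \eqref{eq:exact} extends to all such $u$. The integrand lies in the compact convex set in \eqref{eq:mvt}, and hence so does the integral.

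\medskip\noindent
\textsc{Step 5}. \emph{Unbounded data.}
Truncate $B,\mu,\mu'$ by the map $x\mapsto x\1_{\{|x|\le n\}}$. This does not increase the functions $\theta$. Approximate the $U_j$ in $L^2$ by bounded operators that still satisfy \eqref{eq:ON}, which is possible by the Gram--Schmidt procedure. The corresponding moduli converge to $\omega(\cdot)$ uniformly. Part (a) then passes to the limit by the continuity of $\cS$.

For (b), \eqref{eq:G1} and \eqref{eq:ident} give $|\psi_{\cS\mu}(u)|=O(\theta_B(|u|)+\theta_\mu(|u|))$ for $u\in\cC$, $|u|\le r$, uniformly along the approximation and thus also in the limit. So $\cS\mu$ has a logarithmic moment, and the approximations to $L_{\cS\mu}(u)$ converge by dominated convergence. The same holds for $\mu'$. The approximations to $L_\mu-L_{\mu'}$ converge locally uniformly on $\C\setminus\R$, and \eqref{eq:mvt} follows.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

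Part (a) of Proposition \ref{prop:mvt}, which we always use with $\mu'=\delta_0$, disposes of the case of large weights.

\begin{theorem}\label{thm:nec}
If \eqref{A1} holds and $m(2)>1$, then $\F=\{\delta_c:B_c=0\}$.
\end{theorem}

\begin{proof}
The hypotheses imply $\sum_j\min(1,t_j^2)>1$. For $\mu\in\F$, Proposition \ref{prop:mvt}(a) and \eqref{eq:Vmono} give $V_\mu(r)\ge(1-o(1))\sum_j\min(1,t_j^2)V_\mu(r)$ as $r\downarrow0$. So $V_\mu(r)=0$ for small $r$, and $\mu$ is a Dirac measure.
\end{proof}

It remains to treat the case
\begin{equation}\tag{A2}\label{A2}
m(2)\le1 .
\end{equation}
Under \eqref{A1} and \eqref{A2} we have $\rho<1$, and the solution $\alpha$ of $m(\alpha)=1$ lies in $(0,2]$. Put $\kappa:=2$ if $\alpha=1$ and $\kappa:=1$ otherwise. Our moment condition is
\begin{equation}\tag{A3}\label{A3}
\tau\big(|U_j|^2(\log^+|U_j|)^\kappa\big)<\infty\qquad(j=1,\ldots,M).
\end{equation}
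It holds whenever the original coefficients $A_{ik},\tilde A_{ik}$ satisfy the same bound. Let $\ell(r):=(1+|\log r|)^{\kappa-1}$. By \eqref{eq:FK}, the infimum in the definition of $\omega(\delta)$ is at most $\int_{\delta^{-1/2}}^\infty\big(d_{U_j}(\sqrt y)+d_{U_k}(\sqrt y)\big)dy$. So \eqref{A3} and Fubini's theorem give
\begin{equation}\label{eq:dini}
\int_0^1\omega(Kr^\beta)\,\ell(r)\,\frac{dr}r<\infty\qquad\text{for all }K,\beta>0 .
\end{equation}

\begin{lemma}\label{lem:apriori}
Assume \eqref{A1}--\eqref{A3} and let $\mu\in\F$. Then $\theta_B(r)+\theta_\mu(r)=O(r^\beta)$ for some $\beta>0$, and $\mu(|x|>y)=O(y^{-\alpha})$. If $\alpha=2$, then $\mu$ has finite variance.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:mvt}(a), Lemma \ref{lem:growth} applies on some interval $(0,r_0]$ to $f=V_\mu$ and $\eta(r)=C_0\,\omega(r+\theta_B(r)+\theta_\mu(r))<1/100$. Since $m(0)\ge2$, part (a) of that lemma gives $V_\mu(r)=O(r^\beta)$ for some $\beta\in(0,1)$. Then $\theta_\mu(r)=O(r^\beta)$ by \eqref{eq:tail}.

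To bound $B$, split each $X_i$ in \eqref{eq:normal} into $X_i':=X_i\1_{\{|X_i|\le y\}}$ and the remainder. By freeness, $\|U_jX'_{i(j)}U_j^*\|_1\le\tau(U_j|X'_{i(j)}|U_j^*)=\tau(|X_1'|)$. As $Y$ has law $\mu$, \eqref{eq:FK} and Markov's inequality give
\[
d_B(2y)\le(1+M)\,\mu(|x|>y)+m(1)\,\tau(|X_1'|)/y=O(\theta_\mu(1/y)).
\]
Thus $\theta_B(r)=O(r^\beta)$ as well. Now \eqref{eq:dini} and Lemma \ref{lem:growth}(b) yield $V_\mu(r)=O(r^\alpha)$. The tail bound follows from \eqref{eq:tail}. For $\alpha=2$, divide \eqref{eq:var} by $r^2$ and let $r\downarrow0$.
\end{proof}

If $\alpha>1$, every fixed point therefore has a finite mean. The fixed points with mean $c$ are the translates by $c$ of the centred fixed points of the equation with $B_c$ in place of $B$. We call a law \emph{normalised} if $\alpha\le1$, or if $\alpha>1$ and its mean is zero. It suffices to find the normalised fixed points for every $B$.

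On $\cC$ we have $|\log(1-w)|=O(\log(1+|w|))$ and $|\log(1-w)+w|=O(\min(|w|,|w|^2))$. Use the first bound for $\alpha\le1$ and the second for $\alpha>1$. For every normalised law $\mu$ with $\mu(|x|>y)=O(y^{-\alpha})$, and with finite variance if $\alpha=2$, we obtain
\begin{equation}\label{eq:Lbound}
L_\mu(u)=O\big(|u|^\alpha\ell(|u|)\big)\qquad(u\to0,\ u\in\cC).
\end{equation}

\section{The linear equation}\label{sec:linear}

Assume \eqref{A1} and \eqref{A2}. By an \emph{exponent} we mean a function on $\C\setminus\R$ of the form
\begin{equation}\label{eq:exponent}
\Lambda(u)=-\gamma u-\frac{\sigma^2u^2}2+\int\big(\log(1-ux)+ux\1_{\{|x|\le1\}}\big)\,\nu(dx),
\end{equation}
where $\gamma\in\R$, $\sigma^2\ge0$, and $\nu$ is a measure on $\R^*:=\R\setminus\{0\}$ that integrates $\log(1+x^2)$. Each $L_\mu$ is an exponent, and so are sums and real dilations of exponents.

\begin{lemma}\label{lem:nev}
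A holomorphic function $\Lambda$ on the upper half-plane is the restriction of an exponent if and only if $\Im\Lambda'\le0$ and $\Lambda(\ii r)\to0$ as $r\downarrow0$. The triplet $(\gamma,\sigma^2,\nu)$ is unique.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, Nevanlinna's theorem gives a unique representation $-\Lambda'(u)=b+\int\frac{u+x}{1-ux}\,\varrho(dx)$ with $b\in\R$ and a finite measure $\varrho$ on $\R\cup\{\infty\}$. Then
\[
\frac d{dr}\Re\Lambda(\ii r)=\int\frac{r(1+x^2)}{1+r^2x^2}\,\varrho(dx).
\]
This is integrable at $r=0$, so $\varrho(\{\infty\})=0$ and $\varrho$ has a logarithmic moment. Put $\sigma^2:=\varrho(\{0\})$ and $\nu(dx):=(1+x^{-2})\varrho(dx)$ on $\R^*$, and integrate $\Lambda'$.
\end{proof}

Call an exponent \emph{admissible} if
\begin{equation}\label{eq:linear}
\Lambda(u)=L_B(u)+\sum_{j=1}^M\Lambda(t_ju)
\end{equation}
and, in the case $\alpha>1$, also $\Lambda(\ii r)=o(r)$. It is understood that $B$ has a logarithmic moment. Let $\nu_B$ be the restriction of the law of $B$ to $\R^*$, and let $t_*\nu$ be the image of $\nu$ under $x\mapsto tx$. In terms of the triplet, \eqref{eq:linear} reads
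\begin{gather}
\nu=\nu_B+\sum_j(t_j)_*\nu,\qquad\sigma^2=m(2)\sigma^2,\label{eq:nu}\\
\Big(1-\sum_jt_j\Big)\gamma=\tau(B\1_{\{|B|\le1\}})+\sum_jt_j\int_{1<|x|\le1/|t_j|}x\,\nu(dx).\label{eq:gamma}
\end{gather}
Equivalently, the classical infinitely divisible law with this triplet solves $Z\stackrel{d}{=}Z_0+\sum_jt_jZ_j$, where all terms are independent and $Z_0$ is compound Poisson with L\'evy measure $\nu_B$. Classical equations with deterministic weights are well understood, see \cite{AR}. We give the short argument needed here. It splits $\nu$ into a minimal solution and a homogeneous one, as is done for classical fixed points in \cite{AM1}.

Let $\G$ be the closed subgroup of $\R^*$ generated by the weights, and let $\mathfrak M$ be the cone of $\G$-invariant Radon measures $\lambda$ on $\R^*$. If $\G=\R^*$, these are the multiples of $dx/|x|$. If $\G=(0,\infty)$, there is one free constant for each half-line. Otherwise $\G$ is discrete, and $\lambda$ is an arbitrary finite measure on a fundamental domain, extended periodically. When all weights are positive, define $\lambda_\pm$ by $\lambda(\pm(1,h])=\lambda_\pm\log h$ for $h\in\G$, $h>1$.

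\begin{proposition}\label{prop:linear}
An admissible exponent exists if and only if
\begin{equation}\label{eq:Bcond}
\tau(|B|^\alpha)<\infty,\qquad\tau(B)=0\ \text{ if }\alpha>1,\qquad B=0\ \text{ if }\alpha=2 .
\end{equation}
In this case each admissible exponent has
\[
\nu=\nu_{\min}+|x|^{-\alpha}\lambda(dx),\qquad\nu_{\min}:=\sum_{v\in\V}(t_v)_*\nu_B,\qquad\lambda\in\mathfrak M,
\]
and the admissible exponents are parametrised bijectively as follows.
\begin{itemize}
\item[(i)] If $\alpha=2$: by $\sigma^2\ge0$. Here $\nu=0$ and $\gamma=0$.
\item[(ii)] If $\alpha=1$ and all weights are positive: by the pairs $(\lambda,\gamma)\in\mathfrak M\times\R$ with
\begin{equation}\label{eq:balance}
\tau(B)=(\lambda_+-\lambda_-)\sum_jt_j\log t_j .
\end{equation}
\item[(iii)] In all other cases: by $\lambda\in\mathfrak M$.
\end{itemize}
Every admissible $\Lambda$ satisfies the bound \eqref{eq:Lbound}, and there is a law $\mu_0$ with $L_{\mu_0}(u)-\Lambda(u)=o(|u|^\alpha)$ as $u\to0$ in $\cC$.
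\end{proposition}

\begin{proof}
For $s<1$, the words with $|t_v|>s$ are the inner vertices of a full $M$-ary tree with leaf set $\V_s$. By \eqref{eq:line} their number is comparable to $s^{-\alpha}$. Hence
\begin{equation}\label{eq:numin}
\nu_{\min}(|x|>y)\asymp y^{-\alpha}\,\tau\big(|B|^\alpha\1_{\{|B|>y\}}\big)\qquad(y>0).
\end{equation}
So $\nu_{\min}$ integrates $\log(1+x^2)$ if and only if $\tau(|B|^\alpha)<\infty$ and, for $\alpha=2$, $B=0$.

If $\nu$ solves \eqref{eq:nu}, iteration gives $\nu\ge\nu_{\min}$, and $\nu_0:=\nu-\nu_{\min}$ satisfies $\nu_0=\sum_j(t_j)_*\nu_0$. For $f(r):=\nu_0(|x|>1/r)$ this implies $f(r)=\sum_{v\in\V_s}f(|t_v|r)$, and thus
\[
s^{-\alpha}f(\rho_0sr)\le f(r)\le(\rho_0s)^{-\alpha}f(sr)\qquad(r>0,\ 0<s<1).
\]
It follows that $r^{-\alpha}f(r)$ is bounded on $(0,\infty)$. So the dilates of $\lambda:=|x|^\alpha\nu_0$ are uniformly bounded on each compact subset of $\R^*$. Moreover $\lambda=\sum_j|t_j|^\alpha(t_j)_*\lambda$. The Choquet--Deny theorem \cite{CD} states that a translation bounded measure on a locally compact abelian group which is fixed under convolution with a probability measure is invariant under the support of that probability measure. Hence $\lambda\in\mathfrak M$. Conversely, for $\lambda\in\mathfrak M$ the measure $|x|^{-\alpha}\lambda$ solves the homogeneous equation, and it integrates $\log(1+x^2)$ if and only if $\alpha<2$ or $\lambda=0$. Clearly $\sigma^2$ is arbitrary if $\alpha=2$ and zero otherwise.

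It remains to solve \eqref{eq:gamma}. If $\alpha>1$, put $\bar\gamma:=\gamma+\int_{|x|>1}x\,\nu(dx)$. Then \eqref{eq:gamma} becomes $(1-\sum_jt_j)\bar\gamma=\tau(B)$, while $\Lambda(\ii r)=o(r)$ means $\bar\gamma=0$. This determines $\gamma$ and requires exactly that $\tau(B)=0$. If $\alpha\le1$, then $\sum_jt_j<1$ except in case (ii), and \eqref{eq:gamma} determines $\gamma$.

In case (ii), $\gamma$ is arbitrary and the right-hand side of \eqref{eq:gamma} must vanish. The contribution of $\nu_{\min}$ to the sum over $j$ is
\[
\int_{|b|>1}b\sum_{v\in\V_{1/|b|}}t_v\ \nu_B(db)=\tau(B\1_{\{|B|>1\}}),
\]
and that of $\nu_0$ is $(\lambda_+-\lambda_-)\sum_jt_j\log(1/t_j)$. This gives \eqref{eq:balance}, which can always be satisfied.

Finally we construct $\mu_0$. For $\alpha=2$ take $(\delta_\sigma+\delta_{-\sigma})/2$. For $\alpha<2$ choose $y\ge1$ with $q:=1-\nu(|x|>y)>0$. Then $\Lambda(u)-\int_{|x|>y}\log(1-ux)\,\nu(dx)=-bu+O(u^2)$ for some real $b$, and we take $\mu_0:=\1_{\{|x|>y\}}\nu+q\delta_{b/q}$. In both cases \eqref{eq:Lbound} applies to $\mu_0$, and therefore to $\Lambda$.
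\end{proof}

\section{Fixed points and exponents}\label{sec:corr}

Write $\Lambda\simeq\Lambda'$ if $\Lambda(u)-\Lambda'(u)=o(|u|^\alpha)$ as $u\to0$ in $\cC$. In this section a prime never denotes a derivative.

\begin{theorem}\label{thm:bijection}
Assume \eqref{A1}--\eqref{A3}. The relation $L_\mu\simeq\Lambda$ defines a bijection between the normalised fixed points $\mu$ and the admissible exponents $\Lambda$. If $\mu$ corresponds to $\Lambda$, then $\cS^n\mu_0\to\mu$ weakly for every law $\mu_0$ with $L_{\mu_0}\simeq\Lambda$.
\end{theorem}

The proof rests on two lemmata. The first one bounds the linearisation error
\[
e_\mu(u):=L_{\cS\mu}(u)-L_B(u)-\sum_jL_\mu(t_ju).
\]

\begin{lemma}\label{lem:error}
Let $B$ and $\mu$ have logarithmic moments. Then $\theta_\mu(r)^2\le3|L_\mu(\ii r)|$. Moreover, there is a constant $C_1$, depending only on the weights, such that under the hypotheses of Proposition \ref{prop:mvt} with $\mu'=\delta_0$,
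\[
|e_\mu(u)|\le C_1\,\eta\,|L_\mu(\ii r)|\qquad(u\in\cC,\ |u|=r).
\]
\end{lemma}

\begin{proof}
We have $L_\mu(\ii r)=\int\big(\frac12\log(1+r^2x^2)-\ii\arctan(rx)\big)\mu(dx)$. Thus
\[
\theta_\mu(r)^2\le\int\min(1,r^2x^2)\,\mu(dx)\le3\Re L_\mu(\ii r).
\]
For $w$ in a compact subset of $\C\setminus\R$ and real $y$, the difference $wy/(1-wy)-w\arctan y$ is $O(\min(1,y^2))$. Integrating with $y=rx$ gives $|\psi_\mu(rw)|=O(|L_\mu(\ii r)|)$. The derivative of $L_\mu$ is $-\psi_\mu(u)/u$, so $L_\mu$ varies by $O(\eta|L_\mu(\ii r)|)$ on $D(t_ju,\eta)$. Since $\cS\delta_0$ is the law of $B$, the claim follows from \eqref{eq:mvt}.
\end{proof}

These errors are summable over the tree. Let $\eta(r)=C_0\,\omega(Kr^\beta)$ for some $K,\beta>0$, and let $r\le\rho$. If $|v|=k$, then $\rho_0^k\le|t_v|\le\rho^k$. So $\eta(|t_v|r)\ell(|t_v|r)$ is at most a constant times $\eta(s)\ell(s)$ for every $s\in[\rho^kr,\rho^{k-1}r]$. As $\sum_{|v|=k}|t_v|^\alpha=1$, there is a constant $C_2$ with
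\begin{equation}\label{eq:sum}
\sum_{v\in\V}|t_v|^\alpha\,\eta(|t_v|r)\,\ell(|t_v|r)\le\eta^*(r):=C_2\int_0^{r/\rho}\eta(s)\ell(s)\,\frac{ds}s .
\end{equation}
By \eqref{eq:dini}, $\eta^*(r)\downarrow0$ as $r\downarrow0$.

\begin{lemma}\label{lem:conv}
Assume \eqref{A1}--\eqref{A3} and let $\Lambda$ be admissible. There is $\mu\in\F$ with $L_\mu\simeq\Lambda$ such that $\cS^n\mu_0\to\mu$ whenever $L_{\mu_0}\simeq\Lambda$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:linear}, $\tau(|B|^\alpha)<\infty$, laws $\mu_0$ with $L_{\mu_0}\simeq\Lambda$ exist, and there is $K_1$ with $|\Lambda(\ii r)|+r^\alpha\le K_1r^\alpha\ell(r)$ for $r\le1$. By Lemma \ref{lem:error} there is $K$ such that, for all laws $\mu$ and all $r\le1$,
\begin{equation}\label{eq:theta}
|L_\mu(\ii r)|\le K_1r^\alpha\ell(r)\quad\Longrightarrow\quad\theta_B(r)+2\theta_\mu(r)\le Kr^{\alpha/3}.
\end{equation}
Put $\eta(r):=C_0\,\omega(Kr^{\alpha/3})$. Given $\mu_0$ with $L_{\mu_0}\simeq\Lambda$, let $\mu_n:=\cS^n\mu_0$ and
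\[
\varepsilon(r):=\sup_{u\in\cC,\,|u|\le r}|u|^{-\alpha}|L_{\mu_0}(u)-\Lambda(u)|+C_1K_1\eta^*(r).
\]
Fix $\rho_1\in(\rho,1)$ and choose $r_0\le\rho$ so small that
\[
\varepsilon(r_0)\le1,\qquad(1+\eta(r_0))\rho\le\rho_1,\qquad\sum_{k\ge0}\eta(\rho_1^kr_0)<1/100 .
\]
We first show by induction that, for all $n$,
\begin{equation}\label{eq:uniform}
|L_{\mu_n}(u)-\Lambda(u)|\le\varepsilon(|u|)\,|u|^\alpha\qquad(u\in\cC,\ |u|\le r_0).
\end{equation}
This is clear for $n=0$. If it holds for all $k<n$, then \eqref{eq:theta} and Lemma \ref{lem:error} give $|e_{\mu_k}(u)|\le C_1K_1\eta(|u|)\ell(|u|)|u|^\alpha$ for these $k$ and $u$. By \eqref{eq:linear},
\[
(L_{\mu_n}-\Lambda)(u)=\sum_{|v|=n}(L_{\mu_0}-\Lambda)(t_vu)+\sum_{|v|<n}e_{\mu_{n-1-|v|}}(t_vu),
\]
and \eqref{eq:sum} completes the induction.

Now let $(\mu_n')$ be a second orbit of $\cS$ satisfying \eqref{eq:uniform}, and put $\Delta_n:=L_{\mu_n}-L_{\mu_n'}$. By \eqref{eq:theta} and \eqref{eq:mvt},
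\[
|\Delta_{n+1}(u)|\le\sum_j\max\big\{|\Delta_n(w)|:w\in D(t_ju,\eta(|u|))\big\}\qquad(u\in\cC,\ |u|\le r_0).
\]
Start from $\Delta_n$ at $u=\ii r$ with $r\le r_0$ and iterate this inequality $n$ times, choosing a maximiser each time. This produces points $u_v$, $|v|\le n$, with $|u_v|\le\rho_1^{|v|}r$ and
\[
u_v=\ii rt_v\prod_{0\le k<|v|}(1+\zeta_{v,k}),\qquad|\zeta_{v,k}|\le\eta(\rho_1^kr_0).
\]
The product differs from $1$ by less than $1/2$. So all $u_v$ stay in $\cC$, which justifies the iteration, and
\begin{equation}\label{eq:contract}
|\Delta_n(\ii r)|\le\sum_{|v|=n}|\Delta_0(u_v)|\le2\,\varepsilon(\rho_1^nr_0)\,(2r)^\alpha .
\end{equation}

Taking $\mu_n'=\mu_{n+k}$ shows that $(L_{\mu_n}(\ii r))_n$ is a Cauchy sequence for each $r\le r_0$. By \eqref{eq:theta}, the $\mu_n$ have uniformly bounded moments of order $\alpha/4$. They are therefore tight, and $L_{\mu_n}\to L_\mu$ along every subsequence with weak limit $\mu$. Hence all limit points coincide, and $\mu_n$ converges to a law $\mu$. Continuity of $\cS$ gives $\mu\in\F$, and \eqref{eq:uniform} gives $L_\mu\simeq\Lambda$. For two initial laws, apply \eqref{eq:contract} with the larger of the two functions $\varepsilon$ and the smaller $r_0$. This shows that the limit does not depend on $\mu_0$.
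\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Let $\mu$ be a normalised fixed point. By Lemma \ref{lem:apriori} we may define the exponents
\[
\Lambda_n(u):=\sum_{|v|<n}L_B(t_vu)+\sum_{|v|=n}L_\mu(t_vu)=L_\mu(u)-\sum_{|v|<n}e_\mu(t_vu).
\]
The sequence $e^{-\Lambda_n}$ takes the place of the multiplicative martingale used to disintegrate classical fixed points in \cite{BK,AM1}. Lemmata \ref{lem:apriori} and \ref{lem:error} and \eqref{eq:Lbound} give $e_\mu(u)=O(\eta(|u|)\ell(|u|)|u|^\alpha)$ near $0$ in $\cC$, with $\eta$ as in \eqref{eq:sum}. Since $\sup_{|v|=n}|t_v|\to0$, it follows that $\Lambda_n$ converges locally uniformly on $\cC$ to a function $\Lambda$ with $\Lambda\simeq L_\mu$.

The derivatives of the $\Lambda_n$ map the upper half-plane into the closed lower half-plane. By the theorems of Montel and Vitali, the convergence extends to $\C\setminus\R$, and $\Lambda$ is an exponent by Lemma \ref{lem:nev}. It solves \eqref{eq:linear} because $\Lambda_{n+1}(u)=L_B(u)+\sum_j\Lambda_n(t_ju)$. By \eqref{eq:Lbound} it is admissible. If $\Lambda'$ is another admissible exponent with $\Lambda'\simeq L_\mu$, then $(\Lambda-\Lambda')(u)=\sum_{|v|=n}(\Lambda-\Lambda')(t_vu)\to0$ on $\cC$, so $\Lambda'=\Lambda$.

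Conversely, let $\Lambda$ be admissible. Lemma \ref{lem:conv} provides $\mu\in\F$ with $L_\mu\simeq\Lambda$ and proves the assertion on convergence. If $\alpha>1$, then $\mu$ has a finite mean, which vanishes because $L_\mu(\ii r)=o(r)$. Any fixed point $\mu'$ with $L_{\mu'}\simeq\Lambda$ satisfies $\mu'=\cS^n\mu'\to\mu$, so $\mu'=\mu$.
\end{proof}

\section{Description of $\F$}\label{sec:description}

We can now state the classification without reference to transforms. Recall that $B_c=B+c(a-1)$. For $\alpha>1$, the fixed points with mean $c$ are obtained by applying part (b) below to $B_c$ and translating.

\begin{theorem}\label{thm:description}
Assume \eqref{A1}--\eqref{A3}, and let $\alpha\in(0,2]$ solve $\sum_j|t_j|^\alpha=1$.
\begin{itemize}
\item[(a)] Equation \eqref{eq:FP} has a solution if and only if
\[
\begin{cases}
\tau(|B|^\alpha)<\infty,&\text{when }\alpha\le1,\\
\tau(|B_c|^\alpha)<\infty\text{ and }\tau(B_c)=0\text{ for some }c\in\R,&\text{when }1<\alpha<2,\\
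B_c=0\text{ for some }c\in\R,&\text{when }\alpha=2.
\end{cases}
\]
\item[(b)] Normalised fixed points exist if and only if \eqref{eq:Bcond} holds. Suppose that it does. If $\alpha=2$, there is exactly one normalised fixed point of each variance $\sigma^2\in[0,\infty)$, and there are no others. If $\alpha<2$, each normalised fixed point $\mu$ has a unique \emph{tail measure} $\lambda\in\mathfrak M$, in the sense that
\begin{equation}\label{eq:tails}
\lim_{h\to\infty,\ h\in\G}h^\alpha\mu(hI)=\int_I|x|^{-\alpha}\lambda(dx)
\end{equation}
for $I=\pm(y,\infty)$ and all $y>0$ with $\lambda(\{-y,y\})=0$. Unless $\alpha=1$ and all weights are positive, every $\lambda\in\mathfrak M$ is the tail measure of exactly one normalised fixed point. In the exceptional case, $\lambda$ occurs if and only if it satisfies \eqref{eq:balance}, and the fixed points with tail measure $\lambda$ are then parametrised by $\gamma\in\R$.
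\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bijection}, Proposition \ref{prop:linear} and the reduction following Lemma \ref{lem:apriori}, we only have to express the parameters $\lambda$ and $\sigma^2$ of an admissible exponent $\Lambda$ through the corresponding fixed point $\mu$.

Let $\nu_h:=h^\alpha(1/h)_*\mu$. As $h\to\infty$, the functions $h^\alpha(L_\mu-\Lambda)(u/h)$ tend to $0$ locally uniformly on $\cC$, and so do their derivatives. The imaginary part of the derivative of \eqref{eq:exponent} is $-\Im u\,\big(\sigma^2+\int x^2|1-ux|^{-2}\nu(dx)\big)$. For $h\in\G$, the rescaling leaves $\sigma^2$ and $|x|^{-\alpha}\lambda$ unchanged. By \eqref{eq:numin} and dominated convergence, the integral of $\min(1,x^2)$ against $h^\alpha(1/h)_*\nu_{\min}$ tends to $0$. Therefore
\[
\int\frac{x^2\,\nu_h(dx)}{|1-ux|^2}\ \longrightarrow\ \sigma^2+\int\frac{|x|^{2-\alpha}\,\lambda(dx)}{|1-ux|^2}\qquad(u\in\cC).
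\]
The case $u=\ii$ shows that the measures $x^2(1+x^2)^{-1}\nu_h(dx)$ have bounded mass. A finite measure on $\R\cup\{\infty\}$ is determined by its Poisson integral on an open set. So these measures converge weakly to $\sigma^2\delta_0+|x|^{2-\alpha}(1+x^2)^{-1}\lambda(dx)$, which gives \eqref{eq:tails}. For $\alpha=2$, the case $u=\ii$ and monotone convergence give $\int x^2\,\mu(dx)=\sigma^2$.
\end{proof}

For the homogeneous equation, the existence question can be answered without \eqref{A3}. This is the free counterpart of the criteria in \cite{DL,Liu}.

\begin{theorem}\label{thm:hom}
Assume only \eqref{A1}, and let $B=0$. Then \eqref{eq:FP} has a solution which is not a Dirac measure if and only if $\sum_jt_j^2\le1$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:nec}. Assume \eqref{A2}. If the $U_j$ are bounded, Theorem \ref{thm:description} gives a normalised fixed point which is not a Dirac measure: take $\lambda=dx/|x|$ if $\alpha<2$, and $\sigma^2=1$ if $\alpha=2$. In general, approximate the $U_j$ by bounded operators as in Step 5 of the proof of Proposition \ref{prop:mvt}, keeping the weights. Let $\mu_n$ be such a fixed point of the $n$th equation. All its dilates are fixed points of that equation too.

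Choose $\beta\in(0,\alpha)$, with $\beta>1$ if $\alpha>1$, and then $\eta\in(0,1/100)$ with $(1-\eta)m(\beta)\ge1$. The moduli of the approximating equations converge uniformly to $\omega$. Hence there is $\delta\in(0,1/2)$ such that, for large $n$,
\begin{equation}\label{eq:Vn}
V_{\mu_n}(r)\ge(1-\eta)\sum_jV_{\mu_n}(|t_j|r)\qquad\text{whenever }\theta_{\mu_n}(r)\le\delta .
\end{equation}
For such $r$ we also have $|\psi_{\mu_n}(\ii r)|\le\delta$, and thus $V_{\mu_n}(r)\le1$. Suppose that $\theta_{\mu_n}(r)\le\delta$ for all $r$. Letting $r\to\infty$ in \eqref{eq:Vn} would then give $V_{\mu_n}=0$, since $(1-\eta)M>1$. This is impossible, so after a dilation we may assume $\theta_{\mu_n}(1)=\delta$.

Lemma \ref{lem:growth}(a) and \eqref{eq:tail} now give $\mu_n(|x|>y)\le20(\rho_0y)^{-\beta}$ for $y\ge2$. So a subsequence converges to a law $\mu$ with $\theta_\mu(1)=\delta$, which is centred if $\alpha>1$. By continuity $\mu\in\F$. We are done unless $\mu=\delta_c$. In that case $c\ne0$, so $\alpha\le1$ and $a=1$. Then $\sum_jt_j=\tau(a)=1\ge m(1)$, so all weights are positive and $t_jU_jU_j^*\le1$. The $U_j$ are thus bounded, and this case was settled at the start.
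\end{proof}

\section{Applications}\label{sec:appl}

\begin{example}[Cascades]\label{ex:cascade2}
The weights of \eqref{eq:cascade} are $t_j=\tau(A_j^*A_j)$. Let $B\ge0$, so that $\cS$ preserves the laws on $[0,\infty)$.

Suppose first that $\sum_jt_j<1$, that \eqref{A3} holds and that $\tau(B^\alpha)<\infty$. Then the non-negative fixed points are exactly those whose tail measure is carried by $(0,\infty)$. Necessity is clear from \eqref{eq:tails}. For sufficiency, move the atom $q\delta_{b/q}$ of the law $\mu_0$ in Proposition \ref{prop:linear} to the origin. Since $\alpha<1$, we still have $L_{\mu_0}\simeq\Lambda$, and Theorem \ref{thm:bijection} applies.

Next let $\sum_jt_j=1$ and $B=0$. The exponent $\Lambda(u)=-u$ is admissible and is $O(|u|)$. For this $\Lambda the proof of Lemma \ref{lem:conv} therefore works with $\ell=1$, that is, under the condition $\tau(|A_j|^2\log^+|A_j|)<\infty$ for all $j$. It shows that $\cS^n\delta_1$ converges to a non-negative fixed point of mean one. In the classical theorem of Kahane and Peyri\`ere \cite{KP}, non-degeneracy requires an inequality between the entropy of the weights and the branching number. No such inequality appears here.

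The logarithm in \eqref{A3} cannot be omitted. Let $B=0$ and $0<\alpha\le1$. Let the $A_j\ge0$ be free, with $N^{1/\alpha}A_j^2$ distributed according to a law $\pi$ of mean one. Suppose that there is a non-negative fixed point $\mu$ with $-\psi_\mu(-r)\asymp r^\alpha$ as $r\downarrow0$, as holds for the non-zero fixed points just constructed. For small $z<0$ consider the $S$-transform $\mathsf S_\mu(z)=(1+z)\psi_\mu^{-1}(z)/z$. The usual rules for free products, free convolution powers and dilations give
\[
\mathsf S_\mu(z)=N^{1/\alpha-1}\,\mathsf S_\pi(z/N)\,\mathsf S_\mu(z/N).
\]
Since $\mathsf S_\mu(z)\asymp|z|^{1/\alpha-1}$, the products $\prod_{k=1}^n\mathsf S_\pi(z/N^k)$ are bounded in $n$. For $z=\psi_\pi(-r)\sim-r$ we have
\[
\mathsf S_\pi(z)=(1+z)\Big(1-\int\frac{rx^2}{1+rx}\,\pi(dx)\Big)^{-1}.
\]
Hence $\sum_k\int x\min(1,N^{-k}x)\,\pi(dx)<\infty$, which means $\int x\log^+x\,\pi(dx)<\infty$.

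Finally, the equation of Quicksort type has weights $p=\tau(A)$ and $1-p$, so $\alpha=1$. For self-adjoint $B$ of either sign, it is solvable if and only if $B$ is integrable. If $\log p/\log(1-p)$ is irrational, its solutions are parametrised by $(\lambda_+,\lambda_-,\gamma)$ subject to \eqref{eq:balance}. They thus form a two-parameter family, as do the classical Quicksort fixed points found by Fill and Janson \cite{FJ}.
\end{example}

\begin{example}[Iterated commutators]
Let $A$ have variance $s^2\in(0,\infty)$. The weights of \eqref{eq:comm} are $s$ and $-s$, and $a=0$. By Theorem \ref{thm:hom}, a non-zero solution exists if and only if $s^2\le1/2$.

Now assume \eqref{A3}. If $s^2=1/2$, the non-zero solutions are the dilates of a single law, and the iterates of every centred law of finite variance converge to the solution with the same variance. For bounded $A$, the limit found in \cite{NS} is therefore, up to scale, the only non-zero solution among all laws. If $s^2<1/2$, then $\alpha=\log2/\log(1/s)$, and there is exactly one solution for each symmetric Radon measure $\lambda$ on $\R^*$ that is invariant under multiplication by $s$.
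\end{example}

\begin{example}[Lyapunov recursions]
Let $A$ be bounded and not a scalar. The weights of \eqref{eq:lyap} are $\tau(A)\pm\|A\|_2$, and they have opposite signs. If $\tau(A)^2+\tau(A^2)>1/2$, only constants can be stationary. If $\|A\|_2\le1/2$, then $\alpha\le1$, and a stationary law exists if and only if $\tau(|B|^\alpha)<\infty$. There is then one stationary law for each $\lambda\in\mathfrak M$.

This applies even when $\|A\|<1/2$, so that the recursion contracts the operator norm. For matrices of a fixed size, such a recursion has a unique stationary law as soon as $\log^+\|B\|$ is integrable. In the free setting, a logarithmic moment does not suffice for existence and uniqueness always fails.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

Theorems \ref{thm:nec} and \ref{thm:description} determine $\F$ for every equation \eqref{eq:FP} with $M\ge2$ whose coefficients satisfy \eqref{A3}. This includes all coefficients in $L^{2+\varepsilon}$, together with an arbitrary $B$. Although the fixed points depend on the joint distribution of the coefficients, the parameter space of the normalised ones depends only on the weights and, in one case, on $\tau(B)$.

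For coefficients that are merely square integrable, Theorem \ref{thm:hom} still provides non-constant solutions of the homogeneous equation. Example \ref{ex:cascade2} shows that Theorem \ref{thm:bijection} can then fail, and we have no classification in this case. We also do not know whether the second power of the logarithm in \eqref{A3} is needed when $\alpha=1$. Equations with infinitely many weights are not covered, because the constants in Proposition \ref{prop:mvt} depend on $M$.

\end{document}
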